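\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Square-free $\Delta$ via binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N32, 11D45, 11E76}

\maketitle

{\bf Abstract:} We give a short elementary proof of Baier's asymptotic formula for the smoothed number of elliptic curves $y^2=x^3+Ax+B$ of height up to $X$ with square-free $\Delta=4A^3+27B^2$. The proof does not need the Riemann Hypothesis for Dirichlet $L$-functions, lowers the error term from $O(X^{7-5/27+\varepsilon})$ to $O(X^{7-1/3+\varepsilon})$, and also works without smoothing. Its main step turns a large square divisor of $\Delta$ into a binary cubic form with small coefficients.\\

{\bf Keywords:} elliptic curves, square-free discriminants, binary cubic forms, lattice reduction

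\section{Main result}
For integers $A$ and $B$ put $\Delta=\Delta_{A,B}:=4A^3+27B^2$. If $\Delta\neq0$, the equation
$$
E_{A,B}:\quad y^2=x^3+Ax+B
$$
defines an elliptic curve of discriminant $-16\Delta$ and height $\max\{|A|^{1/4},|B|^{1/6}\}$. We ask how often $\Delta$ is square-free. Extend the M\"obius function by $\mu(-n)=\mu(n)$ and $\mu(0)=0$, and set
$$
\mathcal{C}:=\frac13\prod_{p>3}\left(1-\frac{2p-1}{p^3}\right).
$$
Baier and Browning \cite{BB} showed that $4\,\mathcal{C}X^{10}+O(X^{7+\varepsilon})$ of the curves of height at most $X$ have square-free $\Delta$. Baier \cite{Ba}, to whom the above expression for $\mathcal C$ is due, then obtained a conditional improvement for a smoothed count.

\begin{theorem}[Baier]\label{old}
Let $\Gamma:\mathbb{R}\to\mathbb{R}^+$ be a Schwartz function with $\hat\Gamma(0)=\int_{\mathbb R}\Gamma=1$, and let $\varepsilon>0$. If all Dirichlet $L$-functions satisfy the Riemann Hypothesis, then
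$$
\sum_{(A,B)\in\mathbb{Z}^2}\Gamma\left(\frac{A}{X^4}\right)\Gamma\left(\frac{B}{X^6}\right)\mu^2(\Delta_{A,B})=\mathcal{C}X^{10}+O\left(X^{7-5/27+\varepsilon}\right).
$$
\end{theorem}

We prove the following unconditional statement. Since $20/3=7-9/27$, it contains both results.

\begin{theorem}\label{new}
Let $X\ge1$ and $\varepsilon>0$. Uniformly for all intervals $I\subseteq[-X^4,X^4]$ and $J\subseteq[-X^6,X^6]$, of lengths $|I|$ and $|J|$, we have
\begin{equation}\label{sharp}
\sum_{A\in I}\sum_{B\in J}\mu^2(\Delta_{A,B})=\mathcal{C}\,|I|\,|J|+O\left(X^{20/3+\varepsilon}\right).
\end{equation}
Moreover, for every Schwartz function $\Gamma$ with $\hat\Gamma(0)=1$,
\begin{equation}\label{smooth}
\sum_{(A,B)\in\mathbb{Z}^2}\Gamma\left(\frac{A}{X^4}\right)\Gamma\left(\frac{B}{X^6}\right)\mu^2(\Delta_{A,B})=\mathcal{C}X^{10}+O\left(X^{20/3+\varepsilon}\right).
\end{equation}
\end{theorem}

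As in the earlier proofs, we split the divisors $k^2$ of $\Delta$ at $k=\xi$. In \cite{BB} and \cite{Ba}, the range $k>\xi$ is bounded by $O(X^{16+\varepsilon}\xi^{-2})$, using a method of Estermann. To get below $X^7$ one must then take $\xi>X^{9/2}$. In \cite{Ba}, reaching such moduli requires repeated Poisson summation, reciprocity for Kloosterman fractions, stationary phase and cancellation in sums over $\mu(k)$.

We improve the bound for $k>\xi$ instead, to $O(X^{10+\varepsilon}\xi^{-1}+X^{6+\varepsilon})$. The idea is that if $l^2\mid\Delta$ and $(l,2A)=1$, then the form
$$
f(x,y):=x^3+Axy^2+By^3
$$
is divisible by $l^2$ on a lattice of index $l$. Writing $f/l^2$ in a reduced basis of this lattice gives an integral cubic form with small coefficients. This form and two small integers determine $(A,B)$, so it suffices to count integer points in a box. We can then take $\xi=X^{10/3}$, and for $k\le\xi$ a single completion of sums is enough.

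Several ingredients have precedents. Sections \ref{exp} and \ref{main} are a two-variable version of the treatment of small $k$ in \cite[section 2]{BB}. The factorization of $k$ and the count for small $l$ in section \ref{tail} also follow that paper. The form $f/l^2$ is the one attached to an overring of $\mathbb{Z}[x]/(f(x,1))$ in the theory of Davenport and Heilbronn \cite{DH}, and setting aside forms with leading coefficient $0$ goes back to Davenport \cite{Da}. Lifting polynomials to a larger space in order to bound square divisors of discriminants is the strategy of Bhargava, Shankar and Wang \cite{BSW}, which Shankar, Shankar and Wang \cite{SSW} applied to elliptic curves using binary quartic forms. Shankar and Tsimerman \cite{ST} go in the opposite direction, from monic cubics of given index to cubic fields. For $\Delta$ small in absolute value, rather than divisible by a large square, related reduction arguments were given by Elkies \cite{El} and by Chan and Koymans \cite{CK}. Lemma \ref{box} is a simple case of Ekedahl's sieve (see \cite{Bh}). No result of these papers is assumed below. Apart from the divisor bound, we only quote Lagrange's reduction of plane lattices.

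We write $e(x)=e^{2\pi ix}$, and $\omega(k)$ for the number of primes dividing $k$. The value of $\varepsilon$ may differ between occurrences. Implied constants depend at most on $\varepsilon$ and $\Gamma$.

\section{Reduction to congruences}
Let $S(X)$ be the left-hand side of \eqref{sharp}, and let $S(X;q)$ be the number of integer pairs $(A,B)\in I\times J$ with $q\mid\Delta_{A,B}$. For a parameter $1\le\xi\le X^4$, put
$$
S_1(X):=\sum_{k\le\xi}\mu(k)S(X;k^2).
$$
Let $S_2(X)$ be the number of integer pairs with $|A|\le X^4$, $|B|\le X^6$ and $\Delta\ne0$ such that $k^2\mid\Delta$ for some square-free $k>\xi$.

If $\Delta\neq0$, then $\mu^2(\Delta)=\sum_{k^2\mid\Delta}\mu(k)$, and this sum has $O(X^\varepsilon)$ terms. The pairs with $\Delta=0$ are $(-3t^2,2t^3)$ with $t\in\mathbb{Z}$, so they contribute $O(\xi X^2)=O(X^6)$ to $S_1(X)$. Therefore
\begin{equation}\label{split}
S(X)=S_1(X)+O\left(X^6+X^\varepsilon S_2(X)\right).
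\end{equation}

\section{Estimation of exponential sums}\label{exp}
Define
$$
\mathcal{E}(m,n;q):=\sum_{\substack{a,b\bmod q\\ q\mid\Delta_{a,b}}}e\left(\frac{ma+nb}{q}\right),\qquad \sigma(q):=\mathcal{E}(0,0;q).
$$

\begin{lemma}\label{sums}
We have $\sigma(4)=8$, $\sigma(9)=27$ and $\sigma(p^2)=2p^2-p$ for primes $p>3$. If $k$ is square-free and $m,n\in\mathbb{Z}$, then
$$
|\mathcal{E}(m,n;k^2)|\le 9^{\omega(k)}\,k\cdot(k,m,n).
$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\mathcal{E}(m,n;k^2)=\prod_{p\mid k}\mathcal{E}(c_pm,c_pn;p^2)$ for certain integers $c_p$ with $p\nmid c_p$. So we may assume that $k=p$ is prime. We have $4\mid\Delta_{a,b}$ exactly when $2\mid b$, and $9\mid\Delta_{a,b}$ exactly when $3\mid a$. This gives $\sigma(4)$ and $\sigma(9)$, and the trivial bound $|\mathcal{E}|\le\sigma(p^2)\le 9p$ settles $p=2,3$.

Let $p>3$. The solutions with $p\mid a$ are the $p^2$ pairs with $p\mid a$ and $p\mid b$. The other solutions correspond bijectively to the units $t$ modulo $p^2$, through $(a,b)\equiv(-3t^2,2t^3)$ and $2at\equiv-3b$. Hence $\sigma(p^2)=2p^2-p$, and the trivial bound suffices if $p\mid(m,n)$.

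If $p\nmid(m,n)$, the solutions with $p\mid a$ contribute $0$. Writing $t=x+py$ in the others, we find
$$
\mathcal{E}(m,n;p^2)=\sum_{x=1}^{p-1}e\left(\frac{2nx^3-3mx^2}{p^2}\right)\sum_{y=1}^{p}e\left(\frac{6x(nx-m)y}{p}\right).
$$
The inner sum vanishes unless $nx\equiv m\bmod p$, which holds for at most one $x$. So $|\mathcal{E}(m,n;p^2)|\le p$.
\end{proof}

\section{Evaluation of the main term}\label{main}
Let $k$ be square-free and $q=k^2$. By the orthogonality of additive characters,
$$
S(X;q)=\frac1{q^2}\sum_{-q/2<m,n\le q/2}\mathcal{E}(m,n;q)\sum_{A\in I}e\left(-\frac{mA}{q}\right)\sum_{B\in J}e\left(-\frac{nB}{q}\right).
$$
The term $m=n=0$ equals $\sigma(q)q^{-2}\left(|I||J|+O(X^6)\right)$, where $\sigma(q)\ll k^{2+\varepsilon}$. The sum over $A$ is always $O(X^6)$, and it is $O(q/|m|)$ if $m\ne0$. The same holds for the sum over $B$, with $n$ in place of $m$. We also have
$$
\sum_{1\le m\le q}\frac{(k,m)}{m}\le\sum_{d\mid k}\sum_{1\le j\le q}\frac1j\ll k^\varepsilon .
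$$
By Lemma \ref{sums}, the terms in which exactly one of $m,n$ vanishes therefore contribute $O(X^6k^{\varepsilon-1})$, and those with $mn\ne0$ contribute $O(k^{1+\varepsilon})$. Thus
$$
S(X;k^2)=\frac{\sigma(k^2)}{k^4}\,|I||J|+O\left(X^6k^{\varepsilon-1}+k^{1+\varepsilon}\right).
$$
We multiply by $\mu(k)$ and sum over $k\le\xi$. By Lemma \ref{sums}, the full series is
$$
\sum_{k=1}^\infty\frac{\mu(k)\sigma(k^2)}{k^4}=\frac12\cdot\frac23\cdot\prod_{p>3}\left(1-\frac{2p-1}{p^3}\right)=\mathcal{C},
$$
and its terms with $k>\xi$ sum to $O(\xi^{\varepsilon-1})$. It follows that
\begin{equation}\label{S1}
S_1(X)=\mathcal{C}\,|I||J|+O\left(X^\varepsilon\left(\frac{X^{10}}{\xi}+X^6+\xi^2\right)\right).
\end{equation}

\section{Passage to binary cubic forms}\label{forms}
The next lemma is the heart of the proof. Recall that $f(x,y)=x^3+Axy^2+By^3$.

\begin{lemma}\label{form}
Let $A,B,l$ be integers with $|A|\le X^4$, $|B|\le X^6$, $l>X^2$, $(l,2A)=1$ and $l^2\mid\Delta$. Then there are integers $u_1,v_1,u_2,v_2$ with $u_1v_2-u_2v_1=l$, and powers of two $1\le V_1\le V_2$, such that
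\begin{equation}\label{F}
F(s,t):=l^{-2}f(u_1s+u_2t,\;v_1s+v_2t)=a_0s^3+a_1s^2t+a_2st^2+a_3t^3
\end{equation}
has integer coefficients and
\begin{equation}\label{sizes}
l\asymp X^2V_1V_2,\qquad |v_1|<2V_1,\qquad |v_2|<2V_2,\qquad a_i\ll X^2V_1^{1-i}V_2^{i-2}\quad(0\le i\le3).
\end{equation}
The triple $(F,v_1,v_2)$ determines $A$, $B$ and $l$.
\end{lemma}

\begin{proof}
Put $z:=2Ax+3By$. Expanding $8A^3f=(z-3By)^3+4A^3(z-3By)y^2+8A^3By^3$ gives
\begin{equation}\label{identity}
8A^3f(x,y)=z^3-9Bz^2y+\Delta zy^2-B\Delta y^3 .
\end{equation}
Since $(l,2A)=1$, the lattice $\Lambda:=\{(x,y)\in\mathbb{Z}^2: l\mid z\}$ has index $l$ in $\mathbb{Z}^2$. With respect to the Euclidean norm $\|(x,y)\|:=(x^2X^{-4}+y^2)^{1/2}$, its covolume is $l/X^2$. By Lagrange's reduction, it has a basis $w_1=(u_1,v_1)$, $w_2=(u_2,v_2)$ with
$$
\|w_1\|\le\|w_2\|,\qquad \frac{l}{X^2}\le\|w_1\|\,\|w_2\|\le\frac2{\sqrt3}\cdot\frac{l}{X^2}.
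$$
Changing the sign of $w_2$ if necessary, we have $u_1v_2-u_2v_1=l$. After the substitution $(x,y)=sw_1+tw_2$, both coefficients of the linear form $z$ are multiples of $l$. So all coefficients on the right of \eqref{identity} are multiples of $l^2$, and $F$ is integral because $(l,2A)=1$.

We have $\|w_1\|\ge1$. This is clear if $v_1\ne0$, and otherwise $l\mid u_1$, so that $|u_1|\ge l>X^2$. Let $V_j$ be the power of two with $V_j\le\|w_j\|<2V_j$. Then $l\asymp X^2V_1V_2$, $|u_j|<2X^2V_j$ and $|v_j|<2V_j$. Each of the three monomials of $f$ therefore contributes $O(X^6V_1^{3-i}V_2^i)$ to $l^2a_i$. This proves \eqref{sizes}.

Finally, $F(v_2,-v_1)=l^{-2}f(l,0)=l$, so $(F,v_1,v_2)$ determines $l$. Suppose that $f$ and $\tilde f$ lead to the same triple, through substitution matrices $M$ and $\tilde M$ in \eqref{F}. These matrices have the same bottom row and the same determinant $l$. Hence $\tilde MM^{-1}=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ for some $\tau\in\mathbb{Q}$, and $f(x,y)=\tilde f(x+\tau y,y)$. Comparing the coefficients of $x^2y$ gives $\tau=0$, so $f=\tilde f$.
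\end{proof}

Suppose in addition that $h$ divides both $A$ and $B$. Then $(h,l)=1$ and $l^2F\equiv(u_1s+u_2t)^3\bmod h$ coefficientwise, which implies
\begin{equation}\label{hessian}
a_1^2\equiv3a_0a_2\bmod h,\qquad a_1a_2\equiv9a_0a_3\bmod h.
\end{equation}
We count the forms with this property as follows.

\begin{lemma}\label{box}
Let $1\le R_0\le R_1\le R_2\le R_3$ and $h_0>0$. The number of $(a_0,a_1,a_2,a_3)\in\mathbb{Z}^4$ with $a_0\neq0$ and $|a_i|\le R_i$ that satisfy \eqref{hessian} for some square-free $h\ge h_0$ coprime to $3$ is
$$
\ll R_0R_1R_3^{1+\varepsilon}\left(1+\frac{R_2}{h_0}\right).
$$
\end{lemma}

\begin{proof}
If $a_1^2=3a_0a_2$, then $a_0$ and $a_1$ determine $a_2$, so there are $O(R_0R_1R_3)$ such quadruples.

Now fix $a_0,a_1,a_2$ with $a_1^2\ne3a_0a_2$. The first congruence in \eqref{hessian} leaves $O(R_3^\varepsilon)$ choices for $h$. As $h$ is square-free, it also shows that $(h,a_0)$ divides $a_1$. The second congruence confines $a_3$ to at most one residue class modulo $h/(h,a_0)$, and this modulus is at least $h_0/(a_0,a_1)$. So there are $\ll R_3^\varepsilon\left(1+(a_0,a_1)R_3/h_0\right)$ choices for $a_3$. Since
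$$
\sum_{0<|a_0|\le R_0}\ \sum_{|a_1|\le R_1}(a_0,a_1)\le\sum_{0<|a_0|\le R_0}\ \sum_{d\mid a_0}d\left(\frac{2R_1}{d}+1\right)\ll R_0^{1+\varepsilon}R_1,
$$
the total is $\ll R_3^\varepsilon R_0R_1R_2(1+R_3/h_0)$. This suffices because $R_2\le R_3$.
\end{proof}

\section{Estimation of $S_2(X)$}\label{tail}
We now show that
\begin{equation}\label{S2}
S_2(X)\ll X^\varepsilon\left(\frac{X^{10}}{\xi}+X^6\right).
\end{equation}
A rational root of $x^3+Ax+B$ is an integer of absolute value at most $2X^2$, and together with $A$ it determines $B$. So only $O(X^6)$ pairs give a cubic with a rational root. We discard them, along with the $O(X^6)$ pairs with $A=0$.

For each remaining pair counted by $S_2(X)$, choose a square-free $k>\xi$ with $k^2\mid\Delta$. Write $k=(k,6)hl$, where $h$ is the product of the primes $p>3$ dividing $(k,A)$. Since $h$ divides $\Delta-4A^3=27B^2$, we have
$$
h\mid A,\qquad h\mid B,\qquad (l,6A)=1,\qquad l^2\mid\Delta,\qquad hl>\xi/6.
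$$

\emph{Pairs with $l\le X^2$.} Fix $A$ and $l$, and then $h$, for which there are $O(X^\varepsilon)$ choices. The conditions $h\mid B$ and $27B^2\equiv-4A^3\bmod l^2$ confine $B$ to at most $2^{\omega(l)}$ residue classes modulo $hl^2>\xi l/6$. So the number of these pairs is
$$
\ll X^{4+\varepsilon}\sum_{l\le X^2}\left(\frac{X^6}{\xi l}+1\right)\ll X^\varepsilon\left(\frac{X^{10}}{\xi}+X^6\right).
$$

\emph{Pairs with $l>X^2$.} Apply Lemma \ref{form}. As $l^2\le|\Delta|\le31X^{12}$, we have $V_1V_2\ll X^4$. So there are $O(X^\varepsilon)$ choices for $(V_1,V_2)$, and we fix one that occurs. It suffices to count the triples $(F,v_1,v_2)$.

There are $O(V_1V_2)$ choices for $(v_1,v_2)$. The coefficients of $F$ satisfy $|a_i|\le R_i$, where, for a suitable absolute constant $c$,
$$
R_0=\frac{cX^2V_1}{V_2^2},\qquad R_1=\frac{cX^2}{V_2},\qquad R_2=\frac{cX^2}{V_1},\qquad R_3=\frac{cX^2V_2}{V_1^2}.
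$$
Since $x^3+Ax+B$ has no rational root, $a_0=l^{-2}f(u_1,v_1)$ is a non-zero integer. Hence $1\le R_0\le R_1\le R_2\le R_3\ll X^6$. Moreover, \eqref{hessian} holds with $h>\xi/(6l)\gg\xi/(X^2V_1V_2)$. By Lemma \ref{box}, the number of triples is therefore
$$
\ll X^\varepsilon\,V_1V_2\,R_0R_1R_3\left(1+\frac{R_2X^2V_1V_2}{\xi}\right)
\ll X^\varepsilon\cdot\frac{X^6}{V_2}\left(1+\frac{X^4V_2}{\xi}\right)
\le X^\varepsilon\left(X^6+\frac{X^{10}}{\xi}\right).
$$
This proves \eqref{S2}.

\section{Proof of Theorem \ref{new}}
From \eqref{split}, \eqref{S1} and \eqref{S2} we get
$$
S(X)=\mathcal{C}\,|I||J|+O\left(X^\varepsilon\left(\frac{X^{10}}{\xi}+X^6+\xi^2\right)\right).
$$
The choice $\xi:=X^{10/3}$ gives \eqref{sharp}.

To deduce \eqref{smooth}, we write $\Gamma$ as an average of indicator functions. Put $I_s:=[0,s]$ for $s\ge0$ and $I_s:=[s,0)$ for $s<0$, and let $g(s):=-\operatorname{sgn}(s)\Gamma'(s)$. Then
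$$
\Gamma(x)=\int_{\mathbb{R}}g(s)\mathbf{1}_{I_s}(x)\,ds,\qquad
\int_{\mathbb{R}}g(s)|s|\,ds=-\int_{\mathbb{R}}s\Gamma'(s)\,ds=\hat\Gamma(0)=1.
$$
As $g$ decays rapidly, we may interchange summation and integration, and the left-hand side of \eqref{smooth} becomes
$$
\int_{\mathbb{R}}\int_{\mathbb{R}}g(s)g(t)\sum_{A\in X^4I_s}\ \sum_{B\in X^6I_t}\mu^2(\Delta_{A,B})\,ds\,dt .
$$
We may assume that $\varepsilon\le1/3$. By \eqref{sharp}, with $X(1+|s|+|t|)$ in place of $X$, the double sum equals
$$
\mathcal{C}X^{10}|s||t|+O\left(X^{20/3+\varepsilon}(1+|s|+|t|)^7\right).
$$
Integrating over $s$ and $t$ gives \eqref{smooth}. This proves Theorem \ref{new}, and with it Theorem \ref{old}. \qed

\end{document}
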